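\documentclass[11pt]{amsart}

\usepackage{amssymb,url}
\usepackage[british]{babel}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\numberwithin{equation}{section}

\newcommand{\hodge}{{*}}
\newcommand{\G}{G_2}
\newcommand{\SU}{\textsl{SU}(3)}
\newcommand{\SO}{\textsl{SO}(2)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idc}{\mathfrak{c}}
\newcommand{\psp}{\psi^+}
\newcommand{\psm}{\psi^-}
\newcommand{\oo}{\omega^2}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\hook}{\lrcorner\,}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[$G_2$T-structures from special Lagrangian ideals]
{$\boldsymbol{G_2}$-structures with torsion from\\ special Lagrangian ideals}
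\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A short proof is given of the Chiossi--Swann classification of
  half-integrable nilmanifolds $N^6$ for which $N^6\times S^1$ is a
  $G_2$-manifold with torsion and non-zero Lee form.  An Abelian special
  Lagrangian ideal is used to bring every solution to one normal form with
  two parameters.  The original list of six Lie algebras is shown to need a
  correction: five of them occur, and $(0,0,0,12,23,14-35)$ does not.
\end{abstract}

\maketitle

\section{Introduction}
Metric connections whose torsion is a three-form appear in the study of
supersymmetric string backgrounds~\cite{Strominger}.  Friedrich \&
Ivanov~\cite{Friedrich-I} proved that a $\G$-structure $\varphi$ is
preserved by such a connection exactly when
$d\hodge\varphi=\theta\wedge\hodge\varphi$ for a one-form $\theta$, the Lee
form.  One then speaks of a $\G$T-structure.

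Compact examples may be sought on products $N^6\times S^1$, where $N^6$ is a
nilmanifold with an invariant $\SU$-structure.  Chiossi \&
Swann~\cite{Chiossi-Swann} treated the case in which this structure is
half-integrable (or half-flat) and $\theta\ne0$.  Their main theorem states
that the Lie algebras which arise are precisely
\begin{equation}\label{six}
  \begin{gathered}
    (0,0,12,13,23,14),\qquad (0,0,12,13,23,14\pm25),\\
    (0,0,0,12,23,14\pm35),\qquad (0,0,0,12,13,23).
  \end{gathered}
\end{equation}
Here $(0,0,12,\dots)$ means that the dual space has a basis $(E^i)$ with
$dE^1=dE^2=0$, $dE^3=E^1\wedge E^2$, and so on.  Their proof compares a
nilpotent filtration with the almost complex structure one step at a time,
solves for the structure constants in three separate cases, and locates the
outcome in the table of nilpotent Lie algebras in~\cite{Salamon}.  The
structures concerned are now called `double half-flat'.  Conti~\cite{Conti}
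has since found all the half-flat nilpotent Lie algebras, and Fino \&
Salvatore~\cite{Fino-S} have reduced the existence of strictly mean convex
closed three-forms on nilpotent Lie algebras to the theorem above.  We know
of no second proof of it.

In this paper we prove the classification directly, with no appeal to tables
or to the results of~\cite{Chiossi-Swann}.  One entry of~\eqref{six} has to
be deleted, for \emph{the algebra $(0,0,0,12,23,14-35)$ carries no
solution}.  Theorem~\ref{main} shows that the other five do, that there are
no more, and describes all the $\SU$-structures involved.  Our comparisons
are with the arXiv text of~\cite{Chiossi-Swann}; we have not consulted the
journal version.

The equations are recalled in \S\ref{sec:equations}.  In \S\ref{sec:ideals}
we contract them with ideals and obtain a three-dimensional ideal which is
Abelian and special Lagrangian.  This extends the reduction along a single
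central vector used in \cite{Chiossi-Swann} and~\cite{Conti-T}.  It gives at
once the bound $b_1\leqslant3$ and a splitting $\g^*=V\oplus JV$, both of
which were found in~\cite{Chiossi-Swann}.

We then write the equations, in \S\ref{sec:solutions}, in a basis made of
three $(1,0)$-forms and their \emph{real parts}, where they can be solved by
inspection.  The result is a deformation of the known correspondence between
totally real complex structures on semi-direct products and flat
torsion-free connections \cite{Andrada-S,Barberis-D,Cleyton-LP}.  The Jacobi
identity leaves a single family.  Up to the naming of coefficients this is
the family in Case~2 of~\cite{Chiossi-Swann}, and the final rotation that
normalises it is taken from there.  The origin of the extra entry
in~\eqref{six} is explained in \S\ref{sec:sixth}.

\section{$\G$T-structures on products}
\label{sec:equations}
\noindent Let $\g$ be a real nilpotent Lie algebra of dimension six.
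Invariant forms on an associated nilmanifold $N$ are identified with
elements of $\Lambda^*\g^*$, so $d\xi(X,Y)=-\xi([X,Y])$ for $\xi\in\g^*$.
Wedge signs will be omitted, and $e^{ij}$ stands for $e^ie^j$.  An
$\SU$-structure on $\g$ is a pair of forms which in some basis read
\begin{equation}\label{standard}
  \begin{gathered}
    \omega=e^{12}+e^{34}+e^{56},\\
    \Psi=\psp+i\psm=(e^1+ie^2)(e^3+ie^4)(e^5+ie^6).
  \end{gathered}
\end{equation}
It determines a metric, for which the dual basis $(e_j)$ is orthonormal, and
an almost complex structure with $Je_{2j-1}=e_{2j}$.

\begin{defn}
  {\rm\cite{Chiossi-Salamon}} The structure is called \emph{half-integrable}
  when $d\psp=0$ and $d(\oo)=0$.
\end{defn}

On $N\times S^1$ one has the $\G$-structure $\varphi=\omega\,dt+\psp$, with
$\hodge\varphi=\psm dt+\tfrac12\oo$.  If we put
$\theta=\theta_0+\lambda\,dt$, where $\theta_0$ has no $dt$-component, the
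condition $d\hodge\varphi=\theta\wedge\hodge\varphi$ becomes
\begin{equation*}
  d(\oo)=\theta_0\,\oo,\qquad d\psm=\theta_0\,\psm+\tfrac12\lambda\oo.
\end{equation*}
Multiplication by $\oo$ is injective on one-forms.  Half-integrability thus
forces $\theta_0=0$, and $\lambda$ is then constant by invariance.  As
in~\cite{Chiossi-Swann}, the problem with $\theta\ne0$ reduces to
\begin{equation}\label{eq}
  d\Psi=\tfrac i2\lambda\,\oo,\qquad \lambda\in\mathbb R\setminus\{0\}.
\end{equation}
Conversely, \eqref{eq} makes $\psp$ closed and $\oo$ exact.  Any solution is
therefore half-integrable, and yields a $\G$T-structure with Lee form
$\lambda\,dt$.

\section{Special Lagrangian ideals}
\label{sec:ideals}
\noindent Call linearly independent vectors $Z_1,\dots,Z_k$ of $\g$ a
\emph{chain} if
\begin{equation*}
  [\g,Z_j]\subseteq\lan Z_1,\dots,Z_{j-1}\ran\qquad\text{for each $j$.}
\end{equation*}
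In particular $Z_1$ is central, and each initial segment of a chain spans an
ideal.  Every ideal $\ida$ is spanned by a chain, as one sees by refining
the series $\ida\supseteq[\g,\ida]\supseteq[\g,[\g,\ida]]\supseteq\cdots$,
and the Gram--Schmidt process makes this chain orthonormal.  For a form
$\sigma$ we write $\iota_k\sigma=\sigma(Z_1,\dots,Z_k,\cdot,\dots,\cdot)$.

\begin{lemma}\label{contract}
  For any chain, $d\iota_k=(-1)^k\iota_kd$.
\end{lemma}

\begin{proof}
  The form $\tau=\iota_{k-1}\sigma$ vanishes whenever one of its arguments
  lies in $\lan Z_1,\dots,Z_{k-1}\ran$, and $\ad Z_k$ takes values in this
  space.  So the Lie derivative of $\tau$ along $Z_k$ is zero.  Cartan's
  formula gives $d(Z_k\hook\tau)=-Z_k\hook d\tau$, and the claim follows by
  induction on~$k$.
\end{proof}

From now on $\g$ carries a solution of~\eqref{eq}.

\begin{lemma}\label{lagrangian}
  The form $\omega$ vanishes on every three-dimensional ideal.
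\end{lemma}

\begin{proof}
  Let the chain $Z_1,Z_2,Z_3$ span the ideal.  As $\iota_3\psm$ is a
  constant, Lemma~\ref{contract} gives $\iota_3d\psm=0$.  Since
  $\lambda\ne0$, this means
  \begin{equation*}
    0=\tfrac12\iota_3(\oo)
    =\bigl(\omega(Z_2,Z_3)Z_1+\omega(Z_3,Z_1)Z_2+\omega(Z_1,Z_2)Z_3\bigr)
    \hook\omega .
  \end{equation*}
  But $\omega$ is non-degenerate, so the three coefficients are zero.
\end{proof}

\begin{cor}\label{betti}
  $\dim[\g,\g]\geqslant3$, that is, $b_1\leqslant3$.
\end{cor}

\begin{proof}
  Otherwise $[\g,\g]$ lies in a plane $P$.  Pick a non-zero $X\in P$.  Any
  three-dimensional subspace containing $P$ and $JX$ is an ideal, and yet
  $\omega(X,JX)\ne0$.
\end{proof}

\begin{prop}\label{ideal}
  There is a three-dimensional Abelian ideal $\ida\subset\g$ which is
  special Lagrangian, in the sense that $\omega$ and $\psp$ restrict to zero
  on it.
\end{prop}

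\begin{proof}
  Let $\ida$ be the span of the first three vectors of a chain spanning
  $[\g,\g]$.  Then $\omega|_\ida=0$ by Lemma~\ref{lagrangian}.  The one-form
  $\iota_2\psp$ is closed by Lemma~\ref{contract}, so it vanishes on
  $Z_3\in[\g,\g]$; thus $\psp|_\ida=0$.  Lastly, $[\g,[\g,Z_2]]=0$, so by
  the Jacobi identity $Z_2$ commutes with $[\g,\g]$, and in particular
  with~$Z_3$.  As $Z_1$ is central, $\ida$ is Abelian.
\end{proof}

\section{The nilpotent solutions}
\label{sec:solutions}
\noindent Choose an orthonormal chain spanning $\ida$, label it
$e_6,e_4,e_2$ in that order, and put $e_{2j-1}=-Je_{2j}$.  Because $\ida$ is
Lagrangian, $(e_j)$ is an orthonormal basis of~$\g$.  In terms of
\begin{equation*}
  x_j=e^{2j-1},\qquad y_j=e^{2j},\qquad z_j=x_j+iy_j\qquad(j=1,2,3),
\end{equation*}
we have $\omega=\sum x_jy_j$ and $\Psi=u\,z_1z_2z_3$ with $|u|=1$.  The
number $\Psi(e_2,e_4,e_6)=-iu$ has real part zero, so $u=\pm1$.  After
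reversing $e_1$ and $e_2$ if need be, \eqref{standard} holds.  A basis will
be called \emph{adapted} if it satisfies \eqref{standard} and $e_6,e_4,e_2$
is a chain spanning~$\ida$.

The annihilator $V=\lan x_1,x_2,x_3\ran$ of $\ida$ is dual to $\g/\ida$.
This nilpotent algebra has dimension three, so it is $(0,0,0)$ or
$(0,0,12)$.  In either event, writing $K$ for the space of closed forms
in~$V$,
\begin{equation}\label{base}
  dV\subseteq\Lambda^2K,\qquad d(\Lambda^2V)=0.
\end{equation}
Since $\ida$ is Abelian, no $dy_j$ contains a term $y_ky_l$.  By the chain
condition, $dy_j$ can contain a term $x_ly_k$ only when $k<j$.  Hence
\begin{equation}\label{triangular}
  dz_1=\tau_1,\qquad dz_2=\tau_2+\alpha z_1,\qquad
  dz_3=\tau_3+\beta z_1+\gamma z_2,
\end{equation}
for some real $\alpha,\beta,\gamma\in V$ and some
$\tau_j\in\Lambda^2V\otimes\mathbb C$.

The forms $\alpha,\beta,\gamma$ contribute nothing to $d\Psi$, and
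$\omega=-i\sum x_jz_j$.  So
\begin{align*}
  d\Psi&=\tau_1\,z_2z_3+\tau_2\,z_3z_1+\tau_3\,z_1z_2,\\
  \tfrac12\oo&=x_2x_3\,z_2z_3+x_3x_1\,z_3z_1+x_1x_2\,z_1z_2.
\end{align*}
The $x_j$ and $z_j$ together form a basis of $\g^*\otimes\mathbb C$, and on
comparing coefficients we obtain

\begin{lemma}\label{solve}
  Given structure equations of the form \eqref{triangular}, equation
  \eqref{eq} holds if and only if
  \begin{equation}\label{structure}
    \left\{
      \begin{aligned}
        dz_1&=i\lambda\,x_2x_3,\\
        dz_2&=i\lambda\,x_3x_1+\alpha z_1,\\
        dz_3&=i\lambda\,x_1x_2+\beta z_1+\gamma z_2.
      \end{aligned}
    \right.
  \end{equation}
  \qed
\end{lemma}

Only the Jacobi identity remains.  Differentiating \eqref{structure} with the
help of \eqref{base} gives
\begin{align*}
  0&=d\alpha\,z_1-i\lambda\,\alpha x_2x_3,\\
  0&=(d\beta-\gamma\alpha)z_1+d\gamma\,z_2
  -i\lambda(\beta x_2x_3+\gamma x_3x_1),
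\end{align*}
which is to say
\begin{equation}\label{jacobi}
  \alpha,\gamma\in K,\quad \alpha\in\lan x_2,x_3\ran,\quad
  d\beta=\gamma\alpha,\quad \beta x_2x_3+\gamma x_3x_1=0.
\end{equation}
We shall also use the real parts of \eqref{structure},
\begin{equation*}
  dx_1=0,\qquad dx_2=\alpha x_1,\qquad dx_3=\beta x_1+\gamma x_2.
\end{equation*}
As $\alpha\in\lan x_2,x_3\ran$, the form $x_2$ is closed precisely when
$\alpha=0$.

\begin{lemma}\label{alpha}
  There is an adapted basis with $\alpha=0$.
\end{lemma}

\begin{proof}
  Suppose $\alpha\ne0$.  Then $x_2\notin K$, so $K=\lan x_1,\alpha\ran$, and
  by \eqref{base} the form $dx_3=\beta x_1+\gamma x_2$ is a multiple of
  $\alpha x_1$.  Wedging with $x_1$ shows that $\gamma\in\lan x_1,x_2\ran$.
  Since $\gamma$ is closed, $\gamma=rx_1$ for some $r\in\mathbb R$.  Now
  \begin{alignat*}{2}
    dx_3&=(\beta-rx_2)x_1&\qquad&\text{implies}\quad\beta-rx_2\in K,\\
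    d\beta&=\gamma\alpha=-r\,dx_2&&\text{implies}\quad\beta+rx_2\in K.
  \end{alignat*}
  Therefore $r=0$ and $\gamma=0$.  By \eqref{structure}, $e_4$ is then
  central as well as~$e_6$, so rotating the pair $(z_2,z_3)$ by any element
  of $\SO$ produces another adapted basis.  Choose the rotation which makes
  the new $x_2$ proportional to the old~$\alpha$, and hence closed.
\end{proof}

With $\alpha=0$ both $x_1$ and $x_2$ are closed, so by \eqref{base}
$dx_3=\beta x_1+\gamma x_2$ is a multiple of $x_1x_2$.  Wedging with $x_2$
and with $x_1$ gives $\beta,\gamma\in\lan x_1,x_2\ran$.  The last relation in
\eqref{jacobi} then lets us write $\beta=sx_1-bx_2$ and $\gamma=ax_1-sx_2$,
that is,
\begin{equation*}
  dz_3=i\lambda\,x_1x_2+a\,x_1z_2-b\,x_2z_1+s(x_1z_1-x_2z_2).
\end{equation*}
Rotations of $(z_1,z_2)$ preserve \eqref{standard} and the formul\ae\ for
$dz_1$ and $dz_2$, so they keep the basis adapted, with $\alpha=0$.  A
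quarter turn replaces $(a,b,s)$ by $(b,a,-s)$.  By continuity some rotation
achieves $s=0$.  Taking real and imaginary parts, we arrive at

\begin{prop}\label{normal}
  The solutions of \eqref{eq} on nilpotent Lie algebras are exactly the
  structures \eqref{standard} for which the basis can be chosen with
  \begin{equation}\label{family}
    (de^j)=\bigl(0,\ \lambda e^{35},\ 0,\ -\lambda e^{15},\ (a+b)e^{13},\
    \lambda e^{13}+ae^{14}+be^{23}\bigr),
  \end{equation}
  where $a$ and $b$ are arbitrary real numbers.
\end{prop}

\begin{proof}
  It remains to see that every pair $(a,b)$ occurs.  With $d$ defined by
  \eqref{family}, the forms $e^{13},e^{15},e^{35},e^{14},e^{23}$ are closed,
  so $d^2=0$.  The ordering $e^1,e^3,e^5,e^2,e^4,e^6$ shows that the Lie
  algebra is nilpotent, and \eqref{eq} holds by Lemma~\ref{solve}.
\end{proof}

To name these Lie algebras, we put $c=a+b$ and write down a new basis
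$(E^1,\dots,E^6)$ of~$\g^*$.

\subsection*{Case 1}
Let $c\ne0$.  After a quarter turn we may assume $a\ne0$.  Write
$b/a=\varepsilon q^2$, where $q>0$ and $\varepsilon\in\{0,1,-1\}$ is the sign
of~$ab$.  The basis
\begin{equation*}
  \Bigl(e^1,\ qe^3,\ \frac qc\,e^5,\ -\frac q{c\lambda}\,e^4,\
  \frac{q^2}{c\lambda}\,e^2,\ \frac q{ac^2\lambda}(\lambda e^5-ce^6)\Bigr)
\end{equation*}
turns \eqref{family} into $(0,0,12,13,23,14+\varepsilon\,25)$.

\subsection*{Case 2}
If $c=0$ and $a\ne0$, the basis
\begin{equation*}
  \Bigl(e^1,\ -\lambda e^5,\ e^3,\ e^4+\frac\lambda a\,e^3,\ e^2,\
  \frac1a\,e^6\Bigr)
\end{equation*}
gives $(0,0,0,12,23,14+35)$, for either sign of~$a$.

\subsection*{Case 3}
If $a=b=0$, the basis $(e^1,e^3,e^5,e^6/\lambda,-e^4/\lambda,e^2/\lambda)$
gives $(0,0,0,12,13,23)$.

\medbreak
That these algebras are distinct is part of the classification
in~\cite{Salamon}.  Since a sign is at issue, we check it directly.

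\begin{lemma}\label{distinct}
  No two of the six algebras \eqref{six} are isomorphic.
\end{lemma}

\begin{proof}
  Those in the first row have $b_1=2$, those in the second have $b_1=3$, and
  only $(0,0,0,12,13,23)$ is two-step.  For the other five, let $\idc$ be the
  centraliser of $[\g,\g]$, and consider the set $C$ of vectors
  $X=\sum t_jE_j$ such that $(\ad X)^2\idc=0$.  In each case $\idc$ is
  spanned by $E_4,E_5,E_6$, which $(\ad X)^2$ annihilates, and one more
  vector.  This is $E_3$ for $(0,0,12,13,23,14+\varepsilon\,25)$ and $E_2$
  for $(0,0,0,12,23,14\pm35)$, and respectively
  \begin{equation*}
    (\ad X)^2E_3=(t_1^2+\varepsilon t_2^2)E_6,\qquad
    (\ad X)^2E_2=(t_1^2\mp t_3^2)E_6.
  \end{equation*}
  The signs are thus detected by whether $C$ is a subspace of codimension
  two, a hyperplane, or a pair of hyperplanes.
\end{proof}

Proposition~\ref{normal}, the three changes of basis and
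Lemma~\ref{distinct} together prove

\begin{thm}\label{main}
  Exactly five six-dimensional real nilpotent Lie algebras, up to
  isomorphism, carry a half-integrable $\SU$-structure inducing a
  $\G$T-structure with non-zero Lee form.  For each $\lambda\ne0$ the
  structures with $\theta=\lambda\,dt$ are given by \eqref{standard} and
  \eqref{family}, and the Lie algebra is
  \begin{alignat*}{2}
    &(0,0,12,13,23,14+25)&\qquad&\text{if $ab>0$,}\\
    &(0,0,12,13,23,14-25)&&\text{if $ab<0$ and $a+b\ne0$,}\\
    &(0,0,12,13,23,14)&&\text{if $ab=0$ and $a+b\ne0$,}\\
    &(0,0,0,12,23,14+35)&&\text{if $a=-b\ne0$,}\\
    &(0,0,0,12,13,23)&&\text{if $a=b=0$.}
  \end{alignat*}
  In particular, there is no such structure on $(0,0,0,12,23,14-35)$.\qed
\end{thm}

\noindent All five algebras have rational structure constants, so each
belongs to a compact nilmanifold~\cite{Malcev}.  The first two fill open
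regions of the $(a,b)$-plane.  The remaining three lie on the boundary of the
second region, in agreement with the degenerations observed
in~\cite{Chiossi-Swann}.

\section{The sixth algebra}
\label{sec:sixth}
\noindent The difference between Theorem~\ref{main} and the list \eqref{six}
arises only when the Lie algebras are identified.  The solutions with $b_1=3$
obtained in Case~3 of~\cite{Chiossi-Swann} are exactly \eqref{family} with
$a=-b$, a parameter called $a_1$ there.  Its two signs are said to give the
two algebras $(0,0,0,12,23,14\pm35)$.  However, reversing $e^1,e^3,e^5$ in
\eqref{family} replaces $(a,b)$ by $(-a,-b)$, so this sign has no effect on
the isomorphism class.

A diagonal change of basis leading to $(0,0,0,12,23,14-35)$ is also proposed
in~\cite{Chiossi-Swann}.  Writing its non-zero entries as $A,B,C,F,G,H$, the
conditions imposed there are
\begin{equation*}
  -\lambda F=AB,\qquad -\lambda G=BC,\qquad a_1H=AF,\qquad -a_1H=CG.
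\end{equation*}
They force $B(A^2+C^2)=0$, which is possible over $\mathbb C$ but not
over~$\mathbb R$.  The two algebras are real forms of one complex Lie
algebra, and only one of these forms supports a solution.

\begin{rmk*}
  A different list of six algebras is attributed to Chiossi \& Swann
  in~\cite[Corollary~1]{Zohrabi}.  It leaves out $(0,0,0,12,23,14-35)$,
  without comment or proof, and includes $(0,0,0,0,12,15+34)$.  The latter
  has $b_1=4$, and so admits no solution of \eqref{eq} by
  Corollary~\ref{betti}.
\end{rmk*}

\end{document}
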